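# Limits of Vietoris coalgebras without preservation of limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann, Neves and Nora proved that Vietoris polynomial functors on Hausdorff spaces and on stably compact spaces have complete categories of coalgebras, and that they have final coalgebras on all topological spaces. The known proofs first show that the hyperspace functors preserve inverse limits. We show that this step is unnecessary. One elementary lemma and one direct construction give all limits in both settings at once. The same proof shows that every lower Vietoris polynomial functor has a complete category of coalgebras on all topological spaces.

## 1. Known and new results

Let $X$ be a space. For $U\subseteq X$ open, write $\Diamond U=\{E: E\cap U\neq\emptyset\}$ and $\Box U=\{E:E\subseteq U\}$. We consider two endofunctors of **Top**.

* The *compact Vietoris functor* $K$. The space $KX$ consists of the compact subsets of $X$, with topology generated by all $\Diamond U$ and $\Box U$. On maps, $Kf(E)=f[E]$.
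* The *lower Vietoris functor* $H$. The space $HX$ consists of the closed subsets of $X$, with topology generated by all $\Diamond U$. On maps, $Hf(E)=\overline{f[E]}$.

A space is *stably compact* if it is sober and locally compact, and finite intersections of compact saturated sets are compact (including the empty intersection). The category **StablyComp** consists of these spaces and the *spectral* maps, that is, the continuous maps under which compact saturated sets have compact preimages.

If $F\colon\mathbf{Top}\to\mathbf{Top}$ restricts to a subcategory $\mathcal C$, then $\mathrm{Coalg}_{\mathcal C}(F)$ denotes the category of maps $z\colon Z\to FZ$ in $\mathcal C$. Its morphisms are the maps $h$ in $\mathcal C$ with $z'\circ h=Fh\circ z$.

**Theorem A** (Hofmann–Neves–Nora [9]). *Let $F$ be built from constant functors, the identity and $V$ by binary sums and products. Suppose that $F$ restricts to $\mathcal C$, where either*

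* *$V=K$ and $\mathcal C$ is* **Haus** *or* **CompHaus**, *or*
* *$V=H$ and $\mathcal C$ is* **StablyComp**.

*Then $\mathrm{Coalg}_{\mathcal C}(F)$ is complete, and $F$ has a final coalgebra on* **Top**.

They also obtain final coalgebras on Stone spaces (known from [11]), on spectral spaces, and for subfunctors.

### Previous proofs

The proof in [9] has three stages.

1. For codirected diagrams, the comparison map $V(\lim X_i)\to\lim VX_i$ is shown to be an embedding and then to be surjective. Surjectivity uses compact ordered spaces for $H$, and Zenor's theorem [15] for $K$ on **Haus**. This yields cofree coalgebras.
2. Equalisers of coalgebras come from Hughes' theorem. This requires cocompleteness of $\mathcal C$ and a suitable factorisation system.
3. Completeness follows from Linton's theorem.

Later work refines this route. Adámek, Milius and Moss [2] prove that $K$ preserves limits of $\omega^{\mathrm{op}}$-chains in **Haus**, and they allow composition of functors. Goubault-Larrecq [5] proves general preservation theorems for hyperspace functors, and identifies surjectivity as the difficult part. Abbadini and Di Liberti [1] derive completeness for the Vietoris functors on **CompHaus** and **StablyComp** from a monadicity theorem, which uses the preservation theorem of [9].

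### What is new

We keep only the easy half of stage 1. Surjectivity, cofree coalgebras, colimits, factorisation systems and the theorems of Hughes and Linton all disappear. So does the distinction between the Hausdorff and stably compact cases.

A *Vietoris polynomial* will be any functor built from constants, the identity, $K$ and $H$ by sums, products, composition, and passage to subfunctors with the subspace topology. It is *lower* if $K$ is not used.

A subcategory $\mathcal C\subseteq\mathbf{Top}$, not necessarily full, is *limit-closed* if every limit cone in **Top** over a small diagram in $\mathcal C$ lies in $\mathcal C$ and is a limit cone there.

**Theorem B.** *Let $F$ be a Vietoris polynomial that restricts to a limit-closed subcategory $\mathcal C$. Suppose that all spaces in $\mathcal C$ are $T_0$, or that $F$ is lower. Then $\mathrm{Coalg}_{\mathcal C}(F)$ is complete, and its inclusion into $\mathrm{Coalg}_{\mathbf{Top}}(F)$ preserves limits.*

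All the base categories named above are limit-closed (Section 2). So Theorem B contains Theorem A and its Stone and spectral versions; the empty diagram gives the final coalgebra on **Top**. It also covers subfunctors: take $\mathcal C=\mathbf{Haus}$ in the compact case and $\mathcal C=\mathbf{Top}$ in the lower case.

Taking $\mathcal C=\mathbf{Top}$ gives a statement that is, to my knowledge, new:

> *For every lower Vietoris polynomial $F$, with arbitrary constants, $\mathrm{Coalg}_{\mathbf{Top}}(F)$ is complete.*

The existence of products of Vietoris coalgebras is listed as open in [9, §6]. They therefore exist in the lower case. Proposition 4 shows that they can fail for $K$ on **Top**.

**Credit for the method.** Building a final coalgebra from the behaviours that actually occur goes back to Heifetz and Samet [8] and Viglizzo [14]. Bacci [3] and Levy [13] give abstract versions. Finding limits inside cofree coalgebras is due to Gumm and Schröder [7] and Kurz [12]. The core of Lemma 2 appears in [9, §3.2] and [5, §3], and is proved again here. Our contribution is to observe that this lemma alone suffices, and to construct each limit in one step, in $\mathcal C$ and **Top** simultaneously.

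## 2. The base categories

This section does not involve hyperspaces.

The categories **Top**, **Haus**, **CompHaus** and **Stone** are limit-closed. For the last three, a limit is a closed subspace of a product.

For **StablyComp** we use the following textbook facts ([6, Ch. 9], [10]). The *patch topology* is generated by the open sets and the complements of compact saturated sets.

* The patch topology of a stably compact space is compact Hausdorff. A continuous map between such spaces is spectral if and only if it is patch-continuous.
* Products and patch-closed subspaces of stably compact spaces are stably compact. Taking the patch topology commutes with both constructions.

A limit of stably compact spaces and spectral maps is thus a patch-closed subspace of the product, and its patch topology is the limit of the patch topologies. Hence **StablyComp** is limit-closed. So is its full subcategory of spectral spaces, those with a base of compact open sets, because the projections pull compact open sets back to compact open sets.

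Now let $\mathcal C$ be limit-closed and $W\in\mathcal C$. Call a subspace of $W$ *admissible* if its inclusion lies in $\mathcal C$. In **Top** and **Haus**, every subspace is admissible.

**Lemma 1.**

(a) *Intersections of admissible subspaces are admissible. So is the equaliser of two maps in $\mathcal C$ defined on an admissible subspace.*

(b) *Let $e\colon E\to W$ be a topological embedding that lies in $\mathcal C$. Then its image is admissible. If $v\colon Z\to E$ is continuous and $ev$ lies in $\mathcal C$, then $v$ lies in $\mathcal C$.*

*Proof.* (a) Intersections and equalisers are limits.

(b) The homeomorphism $e[E]\to E$ is a limit cone over the one-object diagram $E$, so it lies in $\mathcal C$. Composing it with $e$ gives the inclusion. For the second claim, $(\mathrm{id}_Z,v)$ is a pullback of $ev$ and $e$. ∎

## 3. The topological lemma

Let $(p_i\colon X\to X_i)$ be a family of continuous maps. Its *cylinders* are the sets $p_i^{-1}U$ with $U\subseteq X_i$ open. The family is

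* *directed* if it is nonempty and any two members factor continuously through a common member;
* *initial* if its cylinders generate the topology of $X$.

An initial family with $T_0$ domain is jointly injective.

**Lemma 2.** *Let $F$ be a Vietoris polynomial. If $(p_i)$ is directed and initial, then so is $(Fp_i)$. If in addition $F$ is lower and $(p_i)$ is jointly injective, then $(Fp_i)$ is jointly injective.*

*Proof.* Every functor preserves directedness. For initiality we use induction on the construction of $F$.

Let $V$ be $K$ or $H$. By directedness, the cylinders are closed under finite unions and intersections. Hence each open $O\subseteq X$ is the directed union of the cylinders $B\subseteq O$. It follows that
$$\Diamond O=\bigcup_B\Diamond B\ \text{ in }VX,\qquad \Box O=\bigcup_B\Box B\ \text{ in }KX,$$
the second because the points of $KX$ are compact sets. Moreover,
$$\Diamond(p_i^{-1}U)=(Vp_i)^{-1}(\Diamond U),\qquad \Box(p_i^{-1}U)=(Kp_i)^{-1}(\Box U).$$
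For $H$, this uses that an open set meets a set if and only if it meets its closure. So $(Vp_i)$ is initial.

Constants, the identity, composites and subfunctors are immediate. A cylinder in one summand is a cylinder in the sum. A cylinder in one factor pulls back to a cylinder in the product. These sets generate the sum and product topologies, which completes the induction.

Joint injectivity is clear for constants and the identity, and it passes to sums, products, composites and subfunctors. For $H$ it follows from initiality, because $HX$ is always $T_0$: if $E\not\subseteq E'$, then $\Diamond(X\setminus E')$ contains $E$ but not $E'$. ∎

## 4. Proof of Theorem B

Let $(X_i,c_i)_{i\in I}$ be a small diagram in $\mathrm{Coalg}_{\mathcal C}(F)$. Let $(\pi_i\colon A\to X_i)$ be the limit of its underlying spaces, and put
$$GX=A\times FX .$$
Then $G$ is a Vietoris polynomial that restricts to $\mathcal C$, and it is lower if $F$ is.

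Call a $G$-coalgebra $\zeta=\langle a,z\rangle\colon Z\to A\times FZ$ in **Top** *good* if
$$c_i\circ\pi_i a=F(\pi_i a)\circ z\qquad\text{for all } i. \tag{1}$$
This says that each $\pi_i a$ is a homomorphism $(Z,z)\to(X_i,c_i)$. So the good coalgebras are exactly the cones over our diagram in $\mathrm{Coalg}_{\mathbf{Top}}(F)$, and the $G$-homomorphisms between them are the morphisms of cones. A cone lies in $\mathrm{Coalg}_{\mathcal C}(F)$ exactly when $\zeta$ lies in $\mathcal C$.

It therefore suffices to find a good $\sigma$ in $\mathcal C$ such that every good $\zeta$ has a unique homomorphism to $\sigma$, and this homomorphism lies in $\mathcal C$ when $\zeta$ does.

**Step 1: behaviours.** Put $W_0=1$ and $W_{n+1}=GW_n$. Let $d_0\colon W_1\to W_0$ be the unique map, and put $d_{n+1}=Gd_n$. Let $(p_n\colon W\to W_n)$ be the limit of this chain, and define $m\colon GW\to W$ by $p_{n+1}m=Gp_n$. All these spaces and maps lie in $\mathcal C$.

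For each $G$-coalgebra $\zeta\colon Z\to GZ$ there is exactly one continuous map $b_\zeta\colon Z\to W$ with
$$b_\zeta=m\circ Gb_\zeta\circ\zeta. \tag{2}$$
Indeed, in terms of the components $b_n=p_nb_\zeta$, equation (2) says $b_{n+1}=Gb_n\circ\zeta$. This determines all $b_n$ from the unique map $b_0\colon Z\to1$. The resulting maps satisfy $d_nb_{n+1}=b_n$ by induction, so they define $b_\zeta$. If $\zeta$ lies in $\mathcal C$, so does $b_\zeta$.

**Step 2: the carrier.** Let $S$ be the smallest admissible subspace of $W$ that contains the image of $b_\zeta$ for every good $\zeta$. It exists by Lemma 1(a). For **Top** and **Haus** it is just the union of these images.

Let $j\colon S\to W$ be the inclusion, and write $b_\zeta=jh_\zeta$ for good $\zeta$. By Lemma 1(b), $h_\zeta$ lies in $\mathcal C$ when $\zeta$ does.

The map
$$e=m\circ Gj\colon GS\to W$$
lies in $\mathcal C$, and we claim it is an embedding. The family $(p_nj)$ is directed, initial and jointly injective. By Lemma 2, the family of maps $G(p_nj)=p_{n+1}e$ is initial. It is also jointly injective, either because $GS$ is $T_0$ or because $G$ is lower. Since this family factors through $e$, the claim follows.

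**Step 3: the structure map and its universal property.** For good $\zeta$, equation (2) reads
$$jh_\zeta=e\circ Gh_\zeta\circ\zeta. \tag{3}$$
So the image of $e$ contains the image of every such $b_\zeta$. It is admissible, and hence contains $S$. By Lemma 1(b), there is $\sigma\colon S\to GS$ in $\mathcal C$ with
$$e\sigma=j .$$

Substituting this into (3) and cancelling $e$ gives $\sigma h_\zeta=Gh_\zeta\circ\zeta$. Thus $h_\zeta$ is a homomorphism from $\zeta$ to $\sigma$.

If $h$ is any such homomorphism, then
$$jh=e\sigma h=e\circ Gh\circ\zeta=m\circ G(jh)\circ\zeta .$$
By uniqueness in (2), $jh=b_\zeta$, and so $h=h_\zeta$.

**Step 4: $\sigma$ is good.** Write $\sigma=\langle a',s\rangle$ and fix $i$. Let $\zeta=\langle a,z\rangle$ be good. By Step 3, $a'h_\zeta=a$ and $sh_\zeta=Fh_\zeta\circ z$. So (1) gives
$$c_i\,\pi_i\,a'\,h_\zeta=c_i\,\pi_i\,a=F(\pi_i a)\circ z=F(\pi_i a')\circ s\,h_\zeta .$$
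The equaliser of $c_i\pi_ia'$ and $F(\pi_ia')\circ s$ is therefore an admissible subspace that contains the image of $b_\zeta$ for every good $\zeta$. By minimality it is all of $S$. Hence $\sigma$ satisfies (1). ∎

This completes the proof of Theorems A and B.

## 5. Two complements

Neither result in this section is used above.

### Preservation of codirected limits

The preservation theorem of [9] is of independent interest, so we include a short proof by the classical compactness argument.

**Proposition 3** ([9], [15]). *Let $(V,\mathcal C)$ be as in Theorem A. Every functor $F$ built from constants in $\mathcal C$, the identity and $V$ by binary sums and products preserves codirected limits in $\mathcal C$.*

*Proof.* Let $(p_i\colon L\to X_i)$ be the limit of maps $p_{ij}\colon X_j\to X_i$, where $i\le j$ range over a directed set. By Lemma 2, the comparison map $FL\to\lim FX_i$ is an embedding. We show that it is surjective. This is clear for constants and the identity. It passes to products, and it passes to sums because a compatible family stays in one summand.

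So let $F=V$, and let $(E_i)\in\lim VX_i$. Then $p_{ij}[E_j]$ equals $E_i$ if $V=K$, and is a dense subset of $E_i$ if $V=H$. Put
$$E=\bigcap_i p_i^{-1}E_i=\lim E_i .$$
This set is compact if $V=K$ and closed if $V=H$. Clearly $Vp_i(E)\subseteq E_i$.

Conversely, let $x\in E_i$. If $V=K$, let $Q=\{x\}$. If $V=H$, let $Q$ be any compact saturated neighbourhood of $x$. The sets $E_j\cap p_{ij}^{-1}Q$ for $j\ge i$ are nonempty. They form an inverse system of compact Hausdorff spaces, where for $H$ we use the patch topology. Such a system has a nonempty limit [4, §3.2], so $p_i[E]$ meets $Q$.

For $K$, this says $x\in p_i[E]$. For $H$, the sets $Q$ form a neighbourhood base at $x$, so $x\in\overline{p_i[E]}$. In both cases $Vp_i(E)=E_i$. ∎

### The separation hypothesis is needed for $K$

The next argument adapts the failure of products for powerset coalgebras [7].

**Proposition 4.** *The category $\mathrm{Coalg}_{\mathbf{Top}}(K)$ does not have all binary products.*

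*Proof.* On an indiscrete space, any assignment of a nonempty subset to each point is a $K$-coalgebra. Let $X=\{0,1\}$ be indiscrete, with $c(0)=c(1)=X$. Suppose that $(X,c)$ has a product $P$ with itself.

Take an ordinal $\lambda$ with $|\lambda|>|P|$. Let $Z=\lambda\sqcup\{s,t\}$ be indiscrete, with
$$z(s)=z(t)=\{s,t\},\qquad z(\alpha)=\{s,t\}\cup\{\gamma:\gamma<\alpha\}\quad(\alpha<\lambda).$$
Define $\langle u,v\rangle\colon Z\to X^2$ by $s\mapsto(0,0)$, $t\mapsto(1,1)$ and $\alpha\mapsto(0,1)$. Both $u$ and $v$ are homomorphisms, so they factor through a single homomorphism $h\colon Z\to P$. In particular, $h(\alpha)\notin\{h(s),h(t)\}$ for all $\alpha$.

Since $|\lambda|>|P|$, there is a least $\beta$ such that $h(\beta)=h(\alpha)$ for some $\alpha<\beta$. As $h$ is a homomorphism,
$$h(\alpha)\in h[z(\beta)]=h[z(\alpha)] .$$
So $h(\alpha)=h(\gamma)$ for some $\gamma<\alpha$, contradicting the minimality of $\beta$. ∎
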